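# An infinite sequence of harmonic and subharmonic onsets in a spatially forced oscillating chemical reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of oscillations under spatially periodic forcing is analyzed for the Lengyel-Epstein model and for its amplitude equation. For the amplitude equation we prove that the onset is either harmonic or subharmonic, whatever the profile and strength of the forcing. For sinusoidal forcing, subharmonic onset occurs at some forcing amplitude if and only if the two linear dispersion coefficients differ. In that case there are infinitely many subharmonic windows, contrary to the earlier conclusion that strong forcing restores the harmonic pattern. Their boundaries are given by an explicit asymptotic formula. For the complete reaction equations with small forcing amplitude, the onset is again harmonic or subharmonic at every forcing wavelength, and under an explicit condition the two alternate without end as the wavelength grows. Finally, we determine which part of each high-order window of the amplitude equation carries stable small-amplitude oscillations.

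## I. Introduction

A stationary periodic mask is a simple probe of a pattern-forming medium. It is easily applied to light-sensitive reactions such as the one described by the Lengyel-Epstein model [1,2]. For Turing patterns the response is governed by resonances between the imposed and the intrinsic wavelength [3]. A uniform Hopf bifurcation has no intrinsic wavelength, yet the oscillation may set in with twice the period of the mask. Utzny, Zimmermann and Bär found this for a spatially modulated temporal forcing [4]. Hammele and Zimmermann found it for a time-independent illumination of the Lengyel-Epstein model [5].

The amplitude equation derived in Ref. [5] contains two linear dispersion coefficients, $b$ and $s$ (called $s_2$ there). Three conclusions were drawn from numerical solutions and a second-order expansion. First, the critical Bloch wave number was found at the center or the edge of the Brillouin zone. Second, subharmonic onset was estimated to occur for $4(1+b^2)>6(1-s^2+2bs)$. Third, it was found to fill one finite interval of forcing amplitudes, with harmonic onset on both sides.

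Here we prove the first observation for arbitrary periodic forcing and replace the other two. The exact condition for subharmonic onset is $b\ne s$, and it implies an infinite sequence of windows. We establish the selection rule and the alternation also for the two-component reaction equations, including a regime in which the amplitude equation cannot predict the pattern.

The mechanism of the alternation is tunneling between neighboring dark stripes with a complex action. Band widths for real periodic potentials are classical [6,7]. The closest rigorous result for complex potentials is due to Averseng, Frantz, Hérau and Raymond [8], who showed that the two lowest eigenvalues of a scalar double well rotate around each other in the semiclassical limit. Complex tight-binding bands are studied in Ref. [9], and separation-dependent in-phase and antiphase locking is known for polariton condensates [10]. A splitting formula compares only two modes and cannot exclude intermediate wave numbers near a crossing. For that purpose we apply to the Hill discriminant an argument of Gauss-Lucas type, whose polynomial counterpart is known (see, e.g., Ref. [11]).

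Section II introduces the model. In Sec. III its stability problem is reduced to a scalar equation. The thresholds are determined in Sec. IV and the bifurcating solutions in Sec. V. Section VI gives the conclusions, and the Appendix contains the asymptotic evaluation of the discriminant.

## II. The Lengyel-Epstein model

The concentrations $U=(u,v)$ obey

$$
\partial_tU=D\,\partial_x^2U+f(U,\phi),\qquad
f=\begin{pmatrix}a-cu-\dfrac{4uv}{1+u^2}-\phi\\[2mm] \sigma\Big(cu-\dfrac{uv}{1+u^2}+\phi\Big)\end{pmatrix},
\tag{1}
$$

with $D=\mathrm{diag}(1,\sigma d)$ and positive constants $a,c,\sigma,d$. The illumination is $\phi_0+2G\cos 2kx$. Placing the origin at a darkest point, we write it as

$$
\phi(x)=\phi_m+4G\sin^2kx,\qquad \phi_m=\phi_0-2G .
$$

On the infinite line, the spectrum of a periodic state consists of the growth rates $\lambda$ of Bloch modes. These are multiplied by $e^{i\pi q/k}$ over one period $\pi/k$, and it suffices to consider $0\le q\le k$. A mode is *harmonic* for $q=0$ and *subharmonic* for $q=k$. We also use the variable $z=2\cos(\pi q/k)$.

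## III. Basic states and their stability

### A. Uniform illumination

For constant $\phi$ the stationary state $U_0(\phi)$ has the components $u_0=(a-5\phi)/5c$ and $v_0=a(1+u_0^2)/5u_0$. Its Jacobian $J(\phi)$ satisfies

$$
T\equiv\operatorname{tr}J=\frac{\frac45a(u_0^2-1)-\sigma u_0^2}{u_0(1+u_0^2)}-c,\qquad
\det J=\frac{5\sigma cu_0}{1+u_0^2}=-5cJ_{22}.
$$

Throughout we assume a Hopf point $\phi_H$ with $u_0>0$ at which

$$
T=0,\qquad \frac{dT}{d\phi}<0,\qquad \omega(\sigma d-1)<10c\sqrt{\sigma d},
\tag{2}
$$

where $\omega=\sqrt{\det J(\phi_H)}$. At this point the growth rates of Fourier modes solve

$$
\lambda^2+(1+\sigma d)q^2\lambda+\sigma d\,q^4-\frac{(\sigma d-1)\omega^2}{5c}q^2+\omega^2=0 .
$$

The last condition in (2) makes the $\lambda$-independent part positive. Hence there is no Turing instability, and all modes with $q\neq0$ are damped.

Let $\Lambda(\phi)$ be the eigenvalue of $J(\phi)$ near $i\omega$. Define $\gamma=-\Lambda'(\phi_H)$, and define $\mathcal D$ by $\lambda=i\omega-\mathcal Dq^2+O(q^4)$. Differentiation gives

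$$
\mathcal D=\frac{1+\sigma d}{2}(1+ib),\qquad b=\frac{\omega}{5c}\,\frac{\sigma d-1}{\sigma d+1},
\tag{3}
$$

$$
\gamma=\frac{N(1+is)}{2cu_0(1+u_0^2)},\qquad s=-\frac{\omega(u_0^2-1)}{N}.
\tag{4}
$$

Here $N=2(\frac45a-\sigma)u_0-c(1+3u_0^2)$ is positive because $dT/d\phi<0$. Since $T=0$ forces $u_0>1$, we have $s<0$. In particular, **$b\ne s$ whenever $\sigma d\ge1$.** We abbreviate

$$
\alpha=\arctan s,\qquad\beta=\arctan b,\qquad\vartheta=\alpha-\beta .
$$

### B. Basic state for modulated illumination

Let $|\phi_m-\phi_H|\le\eta$ and $0<G\le\eta$, with $\eta$ small. Constants in the estimates below do not depend on $\phi_m$, $G$ or $k$.

By (2), the operator $\mathcal L=D\partial_x^2+J(\phi_H)$ has an exponentially decaying Green's function. The contraction principle therefore gives, for every $k$, a locally unique stationary state $\hat U(x)$ within $O(\eta)$ of $U_0(\phi_H)$. By uniqueness it is even and periodic.

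The difference $V=\hat U-U_0(\phi(x))$ satisfies $\mathcal LV=O(k^2G)+O(\eta)|V|$. Thus $V$, $V'$ and $V''$ are $O(k^2G)$ for $k\le1$. The stability problem is

$$
\lambda U=DU''+\hat J(x)U ,
\tag{5}
$$

where, for $k\le1$, the matrix $\hat J-J(\phi(x))$ and its derivative are $O(k^2G)$.

Fix small disks of radius $\rho$ around $\pm i\omega$. Outside them the resolvent of $\mathcal L$ is bounded on $\operatorname{Re}\lambda\ge0$. For small enough $\eta$, all neutral or growing modes of (5) therefore lie in these disks. By complex conjugation it suffices to study the upper one.

### C. Reduction to a scalar equation

Let $k\le1$. At $(\phi,\lambda)=(\phi_H,i\omega)$ the matrix $D^{-1}[\lambda-J(\phi)]$ has the eigenvalues $\mu=0$ and $\tilde\mu$, with $\operatorname{Im}\tilde\mu=\omega(1+1/\sigma d)\neq0$. Nearby it is diagonalized by an analytic matrix $\mathsf P(\phi,\lambda)$. With $U=\mathsf P(\phi(x),\lambda)W$, Eq. (5) becomes

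$$
W''=\mathrm{diag}(\mu,\tilde\mu)\,W+FW+KW' .
$$

The matrix $K=-2\mathsf P^{-1}\mathsf P_x$ is odd and $O(kG)$. The matrix $F$ is even, and $F$, $F'$, $K'$ are $O(k^2G)$.

For $Z=(W_1,W_1')$ and $Y=(W_2,W_2')$ this system reads

$$
Z'=A_{11}Z+A_{12}Y,\qquad Y'=A_{21}Z+A_{22}Y .
$$

The blocks $A_{12}$ and $A_{21}$ are $O(kG)$ and have vanishing first rows. For small $\rho$ and $\eta$, the block $A_{11}$ is uniformly close to a constant nilpotent matrix $\mathsf N$. The block $A_{22}$ is uniformly close to a constant matrix $\mathsf H$ whose eigenvalues $\pm\sqrt{\tilde\mu}$ are off the imaginary axis.

We decouple the blocks by the usual Riccati transformation [12]. The relation $Y=\Xi Z$ is invariant if

$$
\Xi'=A_{22}\Xi-\Xi A_{11}+A_{21}-\Xi A_{12}\Xi .
$$

The map $\Xi\mapsto\mathsf H\Xi-\Xi\mathsf N$ has no imaginary eigenvalue. The contraction principle thus gives a unique small bounded solution, with $\Xi,\Xi'=O(kG)$. It is periodic and analytic in $\lambda$. By reflection symmetry its diagonal entries are even and the others odd.

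The difference $Y-\Xi Z$ solves a linear system with matrix $A_{22}-\Xi A_{12}$, which is close to $\mathsf H$. That system has no nonzero bounded solution. Hence the Bloch modes of (5) correspond exactly to those of $Z'=(A_{11}+A_{12}\Xi)Z$, that is, of

$$
W_1''=[\mu+O(k^2G)]\,W_1+m\,W_1' .
$$

Here $m$ is odd, $m=O(kG)$ and $m'=O(k^2G)$. The factor in $W_1=w\exp(\frac12\int_0^xm)$ is periodic because $m$ is odd. This substitution removes the first derivative and changes the bracket by $O(k^2G)$.

Finally, $\mu$ vanishes for $\lambda=\Lambda(\phi)$, and $\partial_\lambda\mu=1/\mathcal D$ at the Hopf point. We can therefore write $\mu=[\lambda-\Lambda(\phi)]/\mathcal D_*$. With

$$
y=kx,\qquad E=\Lambda(\phi_m)-\lambda,\qquad \gamma_*=\frac{\Lambda(\phi_m)-\Lambda(\phi)}{\phi-\phi_m},
$$

we arrive at

$$
w_{yy}=\left[\frac{4G\gamma_*\sin^2y-E}{k^2\mathcal D_*}+G\,R\right]w .
\tag{6}
$$

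No term has been neglected. The remainder $R$ is uniformly bounded, even and $\pi$-periodic in $y$, and analytic in $E$. The coefficients $\gamma_*$ and $\mathcal D_*$ are analytic in $\phi_m$, $G\sin^2y$ and $E$. They differ from $\gamma$ and $\mathcal D$ by $O(\rho+\eta)$.

Multiply (6) by $\bar w$ and integrate over a period, with $\int|w|^2=1$. Setting $X_1=k^2\int|w_y|^2$ and $X_2=4G\int\sin^2y\,|w|^2$, we find

$$
E=[\mathcal D+O(\rho+\eta)]X_1+[\gamma+O(\rho+\eta)]X_2+O(k^2G).
$$

Both $\mathcal D$ and $\gamma$ have positive real parts. Every Bloch mode of (6) thus obeys

$$
|E|+X_1+X_2\le C_1\operatorname{Re}E+C_2k^2G .
\tag{7}
$$

## IV. Amplitude equation

In scaled variables the amplitude equation of Ref. [5] is

$$
\partial_tA=\varepsilon A+(1+ib)\partial_x^2A+(1+is)M(x)A-(1+ic_2)|A|^2A .
\tag{8}
$$

We allow arbitrary real $b$, $s$ and $c_2$. For $A=e^{\lambda t}w(x)$ its linear part becomes

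$$
-(1+ib)w''+(1+is)(2G-M)\,w=Ew,\qquad E=\varepsilon-\lambda+2G(1+is).
\tag{9}
$$

The neutral curve is $\varepsilon_0(q)=\min\operatorname{Re}E-2G$, with the minimum taken over the eigenvalues at wave number $q$. We write $\varepsilon_h=\varepsilon_0(0)$ and $\varepsilon_{sh}=\varepsilon_0(k)$.

For $M=2G\cos2kx$, Eq. (9) is the special case $\gamma_*=1+is$, $\mathcal D_*=1+ib$, $R=0$ of Eq. (6). In this case $G$ and $k$ are unrestricted, and (7) holds with $C_2=0$.

### A. Determination of the threshold

#### 1. Selection of the wave number

Let $\Delta(E)$ be the Hill discriminant of (6) or (9), i.e., the trace of the transfer matrix over one period. The eigenvalues at wave number $q$ are the roots of $\Delta(E)=z$ [13].

Suppose that $\Delta(E_0)=z_0$ with $-2<z_0<2$. Suppose also that for real $z$ near $z_0$, no root near $E_0$ has a smaller real part than $E_0$.

Then $E_0$ is a simple root. At a root of multiplicity $n\ge2$, the function $\Delta$ is real along $2n\ge4$ arcs that leave $E_0$ in equally spaced directions, and one of them would point strictly to the left.

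The local branch $E(z)$ must then satisfy $\operatorname{Re}E_z=0$ and $\operatorname{Re}E_{zz}\ge0$ at $z_0$. Now $E_{zz}=-(\Delta''/\Delta')E_z^2$, and $E_z^2<0$ because $E_z=1/\Delta'$ is imaginary. A necessary condition for an interior minimum is therefore

$$
\Delta'(E_0)\neq0,\qquad\operatorname{Re}\frac{\Delta''(E_0)}{\Delta'(E_0)}\ge0 .
\tag{10}
$$

Now consider (9) with any bounded $M$ of period $\pi/k$. Its discriminant is entire of order $1/2$ [13]. By Hadamard's theorem, $\Delta-z_0$ has infinitely many zeros $E_0,E_1,\dots$ and equals the product of the corresponding linear factors, with no exponential factor. Logarithmic differentiation at a simple zero $E_0$ gives

$$
\frac{\Delta''(E_0)}{\Delta'(E_0)}=-2\sum_{j\ge1}\frac1{E_j-E_0}.
\tag{11}
$$

Multiplying (9) by $\bar w$ and integrating shows that $|E_j|\le C(\operatorname{Re}E_j+C)$, so that $\operatorname{Re}E_j\to\infty$.

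If $\varepsilon_0$ had a local minimum at $z_0$, we could take for $E_0$ a zero of smallest real part, and (10) would hold. But every term of the sum in (11) would then have a nonnegative real part, and all but finitely many a positive one. This contradicts (10).

**Result 1.** *For all $b$ and $s$ and every bounded periodic forcing $M$, the neutral curve of Eq. (8) has no local minimum in $0<q<k$. The threshold is $\min(\varepsilon_h,\varepsilon_{sh})$, and every critical mode is harmonic or subharmonic.*

No reflection symmetry of $M$ is needed.

#### 2. Strong or slowly varying forcing

We return to Eq. (6) and let $h=k/\sqrt G$ be small. Introduce $\nu$ through

$$
E=k\sqrt G\,\Omega\,(\nu+\tfrac12),\qquad
\Omega=4\sqrt{\gamma_*\mathcal D_*},\qquad\kappa=2\sqrt{\gamma_*/\mathcal D_*}.
$$

In $\Omega$ and $\kappa$ the coefficients are taken at $y=0$, $E=0$. Both numbers have positive real parts.

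For bounded $\nu$, expansion of $1/\mathcal D_*$ in $E$ turns (6) into

$$
h^2w_{yy}=[\,p^2-h\,r+O(h^2)\,]\,w,
\tag{12}
$$

where, with coefficients taken at $E=0$,

$$
p=2\sin y\sqrt{\gamma_*/\mathcal D_*},\qquad
r=\Omega(\nu+\tfrac12)\left[\mathcal D_*^{-1}-4G\gamma_*\sin^2y\;\partial_E\mathcal D_*^{-1}\right].
$$

In particular $r(0)=(2\nu+1)\kappa$. Define

$$
S=\int_0^\pi p\,dy,\qquad
(\nu+\tfrac12)I=\int_0^{\pi/2}\Big(\frac rp-\frac{2\nu+1}{\sin y}\Big)dy,\qquad
\ell=\frac{h\,e^{-I}}{8\kappa}.
$$

The constant $I$ does not depend on $\nu$. It vanishes for the amplitude equation and is $O(G)$ for the reaction model. The Appendix shows that, uniformly for bounded $\nu$ and with some $\delta>0$,

$$
\Delta=e^{S/h}\,\ell^{\,\nu+1/2}\,\mathcal F(\nu),\qquad
\mathcal F(\nu)=\frac{\sqrt{2\pi}}{\Gamma(-\nu)}+O(h^\delta).
\tag{13}
$$

The function $\mathcal F$ is analytic, so the error estimate also holds for its derivatives.

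Since $\operatorname{Re}S>0$, the equation $\Delta=z$ requires $\mathcal F$ to be exponentially small. By Rouché's theorem its bounded roots approach $\nu=0,1,2,\dots$. Exactly one root lies near zero, and it is $O(h^\delta)$. By (7), every eigenvalue with $\operatorname{Re}E\le k\sqrt G\operatorname{Re}\Omega$ has bounded $\nu$. The root near zero therefore has the smallest real part of all, for every $z\in[-2,2]$.

Along this lowest band, $\mathcal F$ is exponentially small, $\mathcal F'\to-\sqrt{2\pi}$ and $\ell^\nu\to1$. Differentiating (13) once and twice gives

$$
\frac{dE}{dz}=-\tau\,[1+o(1)],\qquad
\tau=\frac{k\sqrt G\,\Omega}{\sqrt{2\pi\ell}}\;e^{-S/h},
\tag{14}
$$

$$
\frac{\Delta''(E)}{\Delta'(E)}=\frac{2\ln h+O(1)}{k\sqrt G\,\Omega},
\tag{15}
$$

uniformly in $z$. Integrating (14) from $z=2$ to $z=-2$, we obtain

$$
E_{sh}-E_h=4\tau\,[1+o(1)] .
\tag{16}
$$

The type of onset is thus decided by the phase of the complex coupling $\tau$.

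### B. Results

For Eq. (8) with $M=2G\cos2kx$, let

$$
Q=\frac{G}{k^2}\,\frac{1+is}{1+ib}=|Q|e^{i\vartheta}.
$$

Then $S/h=4\sqrt Q$, and (16) reads

$$
E_{sh}-E_h=32\sqrt{2/\pi}\;k^2(1+ib)\,Q^{3/4}e^{-4\sqrt Q}\,[1+o(1)].
\tag{17}
$$

For positive $Q$ this reproduces the classical width of the lowest Mathieu band [7]. The real part of (17) is $\varepsilon_{sh}-\varepsilon_h$, and its phase is $\Phi+o(1)$ with

$$
\Phi=\frac{\beta+3\alpha}{4}-4|Q|^{1/2}\sin\frac\vartheta2 .
\tag{18}
$$

The relative error in (17) is an analytic function of $\sqrt Q$. It tends to zero uniformly on closed subsectors of $|\arg Q|<\pi$, so by Cauchy's estimate its derivative does too. For $\vartheta\neq0$ the exact phase is therefore eventually strictly monotonic in $G$. It passes each odd multiple of $\pi/2$ in its range exactly once.

For $\vartheta=0$, the operator in (9) is $1+ib$ times a self-adjoint Hill operator. Its lowest periodic eigenvalue lies strictly below all other Bloch eigenvalues. Together with Result 1 this proves the following statement.

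**Result 2.** *Let $M=2G\cos2kx$. If $b=s$, the onset in Eq. (8) is harmonic for all $G$ and $k$. If $b\ne s$, then above some value of $G/k^2$ the type of onset changes exactly at amplitudes*

$$
G_n=k^2\sqrt{\frac{1+b^2}{1+s^2}}
\left[\frac{(n-\frac12)\pi+\frac14(\beta+3\alpha)\operatorname{sgn}\vartheta}{4|\sin(\vartheta/2)|}+o(1)\right]^2,
\qquad n\to\infty .
\tag{19}
$$

*The onset is subharmonic for $G_{2j-1}<G<G_{2j}$ and harmonic for $G_{2j}<G<G_{2j+1}$. At each $G_n$ the critical wave number jumps between $0$ and $k$.*

For example, at $b=0$ the estimate of Ref. [5] requires $s^2>1/3$, whereas every $s\ne0$ produces infinitely many windows.

Equation (19) is proved only for large $n$. With the term $o(1)$ dropped, however, it already comes close to the first two crossings reported in Ref. [5] for $k=0.25$:

| $(b,s)$ | Ref. [5], numerical | Ref. [5], expansion | $G_1,\ G_2$ from (19) | $G_3,\ G_4$ from (19) |
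|---|---|---|---|---|
| $(5,\ 0.5)$ | 0.068, 1.53 | 0.068, 0.68 | 0.071, 1.49 | 4.7, 9.8 |
| $(0.01,\ 3)$ | 0.028, 0.12 | 0.027, none | 0.023, 0.117 | 0.28, 0.52 |

### C. Thresholds of the Lengyel-Epstein model

Consider a threshold of Eq. (5), i.e., a value of $\phi_m$ in the range of Sec. III B at which the largest growth rate vanishes. We exclude a critical mode with $0<q<k$ in three regimes.

(i) *$h\le h_0$, with $h_0$ small.* The critical mode lies in the lowest band. Since $\operatorname{Re}\Omega>0$, the right-hand side of (15) has a negative real part. This violates (10).

(ii) *$h\ge h_0$ and $k\le k_0$, with $k_0$ small.* Suppose that interior critical modes exist along a sequence $k_n\to0$, at $z_n\in(-2,2)$. Then $G\to0$. After passing to a subsequence, $G/k^2$, $\phi_m$ and $z_n$ converge, say $z_n\to z_0$.

In the variable $\hat E=E/k^2$, the discriminants $\Delta_n$ of (6) converge locally uniformly. The limit $\Delta_\infty$ belongs to the same equation with constant $\gamma_*$, $\mathcal D_*$ and with $R=0$. As in Sec. IV A 1, $\Delta_\infty-z_0$ is a product over infinitely many zeros whose real parts tend to infinity.

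By Hurwitz's theorem and (7), the critical eigenvalues $\hat E_n$ are bounded, and we may assume $\hat E_n\to\hat E_0$. Again by Hurwitz's theorem, no zero of $\Delta_\infty-z_0$ lies to the left of $\hat E_0$. Choose a small disk around $\hat E_0$ whose closure contains no other zero. In this disk write $\Delta_n-z_n$ as a monic polynomial times a zero-free function $\varphi_n$. By (10), $\hat E_n$ is a simple zero, so

$$
\frac{\Delta_n''(\hat E_n)}{2\Delta_n'(\hat E_n)}
=-\sum_j\frac1{\hat E_{n,j}-\hat E_n}+\frac{\varphi_n'(\hat E_n)}{\varphi_n(\hat E_n)},
$$

where $\hat E_{n,j}$ are the other zeros in the disk. The first term has a nonpositive real part because $\hat E_n$ is critical. The second converges to $-\sum(\hat E_j-\hat E_0)^{-1}$, summed over the zeros of $\Delta_\infty-z_0$ outside the disk. This limit has a strictly negative real part, which contradicts (10).

(iii) *$k\ge k_0$.* For $\mathcal L$ and small $|q|$, the eigenvalue $\lambda(q)$ near $i\omega$ is simple and satisfies $\partial_q^2\operatorname{Re}\lambda\le-\operatorname{Re}\mathcal D$. Apart from this branch and its conjugate, the Bloch spectrum is damped. The spectral gap and the resolvent bounds are uniform in $k\ge k_0$.

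Equation (5) differs from $\mathcal L$ by a bounded perturbation of size $O(\eta)$. After a further reduction of $\eta$, the other modes remain damped and $\operatorname{Re}\lambda(q)$ remains strictly concave. It is even in $q$ by reflection symmetry, so the critical mode has $q=0$.

It remains to find the type of onset for small $h$. The lowest band has the growth rate

$$
\operatorname{Re}\Lambda(\phi_m)-\tfrac12k\sqrt G\,[\operatorname{Re}\Omega+o(1)] .
$$

Its maximum over $q$ is continuous in $\phi_m$ and changes sign. A threshold therefore exists, and every threshold obeys $\phi_m-\phi_H=O(k\sqrt G)$. Replacing $\phi_m$ by $\phi_H$ changes $S/h$ by only $O(G)$. Hence $\arg\tau=\Phi_{LE}+O(G)$, where

$$
\Phi_{LE}=\frac{\beta+3\alpha}4-\frac{\operatorname{Im}\Sigma(G)}k,\qquad
\Sigma(G)=\int_0^\pi\sqrt{\mu(y)}\;dy .
\tag{20}
$$

Here $\mu(y)$ is the small root of the quadratic equation

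$$
\det[\,i\omega-J(\phi_H+4G\sin^2y)-\mu D\,]=0,
$$

and $\operatorname{Re}\sqrt\mu\ge0$. Since $\Sigma=4\sqrt{G\gamma/\mathcal D}\,[1+O(G)]$, its imaginary part is nonzero for $b\ne s$ and small $G$. Equation (16) now gives the following.

**Result 3.** *Assume (2). There are constants $\eta,C>0$ such that the following holds for Eq. (1) with $0<G\le\eta$, at every threshold with $|\phi_m-\phi_H|\le\eta$.*

*(a) For every $k>0$, all critical modes are harmonic or subharmonic.*

*(b) As $k/\sqrt G\to0$, the onset is harmonic if $\cos\Phi_{LE}>CG+o(1)$ and subharmonic if $\cos\Phi_{LE}<-CG-o(1)$.*

*(c) If $b\neq s$, and in particular if $\sigma d\ge1$, the onset alternates infinitely often between the two types as $k\to0$ at any fixed $G\le\eta$.*

The amplitude equation retains only the leading term of $\Sigma$. It thereby omits a phase of order $G^{3/2}/k$, which is unbounded in the limit (c). Equation (20) remains valid there.

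For the parameters $a=12$, $c=0.55$, $\sigma=5$, $d=0.8$ of Ref. [5], the conditions (2) hold with $\phi_H\approx1.47$ and $\omega\approx2.45$. Equations (3) and (4) give $b\approx0.535$ and $s\approx-0.446$. At $k=0.2$, the leading term of (20) places the first crossing at $G\approx0.073$. The value reported in Ref. [5] is $0.077$. As with the table, this comparison lies outside the proven asymptotic range.

## V. Nonlinear solutions

We return to Eq. (8) with sinusoidal forcing and $b\neq s$. Let $G/k^2$ be large and $\cos\Phi$ bounded away from zero. By (14), there is a single critical wave number $q_c$, and its eigenvalue is simple. Near it,

$$
E(q_c+\theta)=E(q_c)+d_c\theta^2+O(\theta^4),\qquad
d_c=\operatorname{sgn}(\cos\Phi)\,\frac{\pi^2\tau}{k^2}\,[1+o(1)] .
$$

Let $\psi$ be the critical eigenfunction. It has definite parity, and the adjoint eigenfunction is $\bar\psi$. A Lyapunov-Schmidt reduction, using the phase invariance of (8), yields a branch $A=e^{i\varpi t}[B\psi+O(B^3)]$ with small real $B$ and

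$$
\varepsilon-\varepsilon_c=B^2\operatorname{Re}g+O(B^4),\qquad
g=(1+ic_2)\frac{\int|\psi|^2\psi^2}{\int\psi^2}.
$$

The integrals extend over one period.

Linearize about this solution in the rotating frame and consider perturbations of wave number $q_c+\theta$. For small $B$, all eigenvalues are damped except possibly two, at small $\theta$. Projection onto the two critical modes gives, to leading order, the matrix

$$
-\begin{pmatrix}d_c\theta^2+gB^2&gB^2\\ \bar gB^2&\bar d_c\theta^2+\bar gB^2\end{pmatrix}.
$$

The trace and determinant of the exact reduced matrix are analytic and even in $B$. By reflection and conjugation symmetry they are real and even in $\theta$. The determinant vanishes at $\theta=0$ by phase invariance. Therefore

$$
\begin{aligned}
\operatorname{tr}&=-2(B^2\operatorname{Re}g+\theta^2\operatorname{Re}d_c)+O\big((B^2+\theta^2)^2\big),\\
\det&=\theta^2\left[2B^2\operatorname{Re}(d_c\bar g)+|d_c|^2\theta^2+O\big((B^2+\theta^2)^2\big)\right].
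\end{aligned}
$$

The branch is thus spectrally stable if $\operatorname{Re}g>0$ and $\operatorname{Re}(d_c\bar g)>0$, and unstable if either is negative. This is the Benjamin-Feir-Newell criterion [14] for the effective coefficients.

To evaluate $g$, put $\xi=y/\sqrt h$ and normalize $\int|\psi|^2d\xi=1$ on $|y|\le\pi/2$. By (7), $\int(|\psi_\xi|^2+\xi^2|\psi|^2)\,d\xi$ is bounded as $h\to0$. The functions $\psi$ are therefore precompact in $L^2$ and $L^4$. Every limit solves $\psi_{\xi\xi}=(\kappa^2\xi^2-\kappa)\psi$ and is thus a multiple of $e^{-\kappa\xi^2/2}$. The ratio of integrals in $g$ tends to a positive multiple of $\sqrt{\kappa/(\kappa+\operatorname{Re}\kappa)}$. Hence $\arg g\to\chi$, where

$$
\chi=\arctan c_2+\frac\vartheta4-\frac12\arctan\Big(\frac12\tan\frac\vartheta2\Big).
$$

**Result 4.** *Let $b\ne s$ and let $G/k^2$ be large, with $\cos\Phi$ and $\cos(\Phi-\chi)$ bounded away from zero. For $\cos\chi<0$ the bifurcation is subcritical. For $\cos\chi>0$ it is supercritical, and sufficiently close to onset the oscillation is spectrally stable on the infinite line exactly when*

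$$
\cos\Phi\,\cos(\Phi-\chi)>0 .
$$

*Measured in $\sqrt G$, the stable fraction of each harmonic or subharmonic window then tends to $1-|\chi|/\pi>1/2$.*

This holds whether or not the unforced medium satisfies the stability condition $1+bc_2>0$.

## VI. Summary and conclusions

The restriction to harmonic or subharmonic onset is an exact property of the forced amplitude equation. It follows from the distribution of the zeros of the Hill discriminant, and it persists in the Lengyel-Epstein model for small forcing at every wavelength.

Which of the two patterns appears at strong or slow forcing is decided by the phase of the coupling between neighboring dark stripes. Unless $b=s$, this phase rotates without bound, so the subharmonic interval of Ref. [5] is one of infinitely many. In the reaction model the condition $b\ne s$ holds automatically for $\sigma d\ge1$.

The threshold difference (17) decreases by roughly a factor $\exp[-\pi|\cot(\vartheta/2)|]$ from one window to the next. The later windows are therefore easily missed, and they should be most accessible when $|\vartheta|$ is large.

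Result 3 requires $G\le\eta$, and we have not estimated $\eta$. Result 4 concerns spectral stability close to onset within the amplitude equation. The secondary transition found further from threshold in Ref. [5] remains to be treated analytically.

## Appendix: Asymptotic form of the discriminant

We prove (13) by matching parabolic cylinder and Liouville-Green approximations [15], with error bounds valid for complex coefficients. Write (12) as

$$
h^2w_{yy}=(p^2-hr+h^2\tilde R)\,w .
$$

The functions $p/\sin y$, $r$ and $\tilde R$ are even and $\pi$-periodic. The first two are uniformly bounded in $C^2$, and $\tilde R$ is uniformly bounded. The real part of $p/\sin y$ is bounded below by a positive constant. Set $X=h^{-\delta/2}$ and $y_X=X\sqrt h$, with $\delta>0$ small.

*Inner region.* For $\xi=y/\sqrt h\le X$,

$$
w_{\xi\xi}=[\kappa^2\xi^2-(2\nu+1)\kappa+\mathcal R]\,w,\qquad|\mathcal R|\le Ch(1+\xi^4).
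$$

Let $w_e$ and $w_o$ have the initial data $(w,w_\xi)=(1,0)$ and $(0,1)$ at $\xi=0$. For $\mathcal R=0$ they are

$$
e^{-\kappa\xi^2/2}\,{}_1F_1\big(-\tfrac\nu2;\tfrac12;\kappa\xi^2\big),\qquad
\xi\,e^{-\kappa\xi^2/2}\,{}_1F_1\big(\tfrac{1-\nu}2;\tfrac32;\kappa\xi^2\big).
$$

For bounded $\mathsf a$ and $|\arg t|$ bounded away from $\pi/2$ from below, one has [7]

$$
{}_1F_1(\mathsf a;\mathsf b;t)=\Gamma(\mathsf b)\,e^tt^{\mathsf a-\mathsf b}\,[1/\Gamma(\mathsf a)+O(1/t)] .
$$

At $\xi=X$ this gives

$$
\Big(w_{e,o},\ \frac{\partial_\xi w_{e,o}}{\kappa X}\Big)=\mathcal G\,[\,C_{e,o}\,(1,1)+O(X^{-2})\,],
\tag{A1}
$$

$$
\mathcal G=e^{\kappa X^2/2}(\kappa X^2)^{-(\nu+1)/2},\qquad
C_e=\frac{\sqrt\pi}{\Gamma(-\frac\nu2)},\qquad
C_o=\frac{\sqrt{\pi/\kappa}}{2\Gamma(\frac{1-\nu}2)} .
$$

To include $\mathcal R$, note that $v_\pm=w_\xi\pm\kappa\xi w$ satisfy, for $1\le\xi\le X$,

$$
\partial_\xi v_\pm=\pm\kappa\xi v_\pm+O(1/\xi)\,(|v_+|+|v_-|).
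$$

With or without $\mathcal R$, the propagator from $\xi'$ to $\xi\geq\xi'$ is thus bounded by $CX^Le^{\operatorname{Re}\kappa\,(\xi^2-\xi'^2)/2}$ for some fixed $L$. By Duhamel's formula, $\mathcal R$ changes the data at $X$ by $O(hX^{2L+5})e^{\operatorname{Re}\kappa X^2/2}$. For small $\delta$ this is $O(X^{-2}|\mathcal G|)$, so (A1) holds for the true solutions.

*Outer region.* On $y_X\le y\le\pi/2$ let $P=\sqrt{p^2-hr}$. Then $\operatorname{Re}P$ is bounded below by a positive multiple of $y$. The functions

$$
\Psi_\pm=P^{-1/2}\exp\Big(\pm h^{-1}\int_{y_X}^yP\Big)
$$

solve $\Psi''=(P^2/h^2+\mathcal E)\Psi$, with $\mathcal E=P^{1/2}(P^{-1/2})''=O(y^{-2})$.

Write $(w,w_y)=\sum_\pm B_\pm(\Psi_\pm,\Psi_\pm')$ and $\tilde B=B_-\Psi_-/\Psi_+$. Variation of constants gives

$$
B_+'=\varrho\,(B_++\tilde B),\qquad
\tilde B'=-\frac{2P}h\tilde B-\varrho\,(B_++\tilde B),
$$

where $\varrho=h(\tilde R-\mathcal E)/2P=O(h/y^3)$. Thus $\int|\varrho|\,dy=O(X^{-2})$. Because $\operatorname{Re}P>0$, Gronwall's inequality and (A1) imply

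$$
B_+=\frac{\mathcal G}{\Psi_+(y_X)}[C_{e,o}+O(X^{-2})],\qquad
\tilde B=\frac{\mathcal G}{\Psi_+(y_X)}\,O(X^{-2})
$$

throughout the outer region.

From $P=p-hr/2p+O(h^2/y^3)$ and $hX^6\le1$ we obtain

$$
\frac1h\int_{y_X}^{\pi/2}P\,dy=\frac S{2h}-\frac{\kappa X^2}2-(\nu+\tfrac12)\Big(\ln\frac2{y_X}+\frac I2\Big)+O(X^{-2}).
$$

The powers of $X$ cancel in the product with $\mathcal G$. At $y=\pi/2$, with $p_1=p(\pi/2)$, we find

$$
\Big(w_{e,o},\ \frac h{p_1}\partial_yw_{e,o}\Big)=\mathcal N\,[\,C_{e,o}(1,1)+O(h^\delta)\,],\qquad
\mathcal N^2=\frac{\sqrt{\kappa h}}{p_1}\,(2\ell)^{\nu+1/2}e^{S/h}.
$$

The Wronskian of $w_e$ and $w_o$ with respect to $y$ is $h^{-1/2}$. For an even periodic coefficient the discriminant is therefore

$$
\Delta=2\sqrt h\,(w_e\,\partial_yw_o+w_o\,\partial_yw_e)\big|_{y=\pi/2}
=(2\ell)^{\nu+1/2}e^{S/h}\,[\,4\sqrt\kappa\,C_eC_o+O(h^\delta)\,].
$$

The duplication formula gives $4\sqrt\kappa\,C_eC_o=2^{-\nu}\sqrt\pi/\Gamma(-\nu)$, which proves (13).

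## References

[1] I. Lengyel and I. R. Epstein, Science **251**, 650 (1991).

[2] A. P. Muñuzuri, M. Dolnik, A. M. Zhabotinsky and I. R. Epstein, J. Am. Chem. Soc. **121**, 8065 (1999).

[3] L. Haim, A. Hagberg and E. Meron, Chaos **25**, 064307 (2015).

[4] C. Utzny, W. Zimmermann and M. Bär, Europhys. Lett. **57**, 113 (2002).

[5] M. Hammele and W. Zimmermann, Phys. Rev. E **73**, 066211 (2006); arXiv:nlin/0603013.

[6] E. M. Harrell, Ann. Phys. (N.Y.) **119**, 351 (1979).

[7] *NIST Digital Library of Mathematical Functions*, Eqs. 13.7.2 and 28.8.2.

[8] M. Averseng, N. Frantz, F. Hérau and N. Raymond, arXiv:2510.04296.

[9] K. Mochizuki and T. Ozawa, arXiv:2203.00247.

[10] H. Ohadi *et al.*, Phys. Rev. X **6**, 031032 (2016).

[11] A. Chéritat, Y. Gao, Y. Ou and L. Tan, C. R. Math. **353**, 711 (2015).

[12] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978).

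[13] F. S. Rofe-Beketov, Sov. Math. Dokl. **4**, 1563 (1963); see also K. C. Shin, arXiv:math-ph/0404015, and V. G. Papanicolaou, arXiv:2409.10266.

[14] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).
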